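# Sharp entrywise rates for low-rank approximation of kernel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case entrywise error of the rank-$d$ truncated eigendecomposition of an $n\times n$ random kernel matrix with polynomial eigenvalue decay, up to constants and for all $d\le cn$. We also determine the worst-case error of the best rank-$d$ matrix. At polynomial ranks it is smaller than the truncation error by a power of $n$. For exponential decay we give sharp rates for truncation. These results answer the two questions on optimality raised by Modell (2024). For bounded eigenfunctions and for dot-product kernels on spheres, they remove the logarithm and the regularity hypothesis from his polynomial bound. They also show that his theorem is false in its stated generality, and they give its sharp replacement.

## 1. Setting and previous results

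Let $\rho$ be a probability measure and let
$$k(x,y)=\sum_{j\ge1}\lambda_ju_j(x)u_j(y)$$
be a bounded kernel. Here $\lambda_1\ge\lambda_2\ge\dots>0$, the $u_j$ are orthonormal in $L^2(\rho)$, and the series converges pointwise. Draw $x_1,\dots,x_n$ independently from $\rho$ and put $K=(k(x_i,x_j))$.

Let $\hat\lambda_1\ge\dots\ge\hat\lambda_n$ be the eigenvalues of $K$, with any choice of orthonormal eigenvectors $\hat u_j$. For $1\le d<n$ put
$$\hat K_d=\sum_{j\le d}\hat\lambda_j\hat u_j\hat u_j^\top,\qquad R_d=K-\hat K_d,\qquad \mathrm{opt}_d(K)=\inf_{\operatorname{rank}L\le d}\|K-L\|_{\max}.$$
Since $R_d\succeq0$, its largest entry lies on the diagonal. Hence $\|R_d\|_{\max}$ is nonincreasing in $d$ and is at most $\hat\lambda_{d+1}$.

"With overwhelming probability" (w.o.p.) means with probability $1-O(n^{-q})$ for every $q$. Constants $c,C$ never depend on $n$ or $d$, and $n$ is assumed large.

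Modell [1] considers two decay hypotheses:

- **(P)** $\lambda_j\le Aj^{-\alpha}$ and $\|u_j\|_\infty\le Aj^r$, where $r\ge0$ and $\alpha>2r+1$.
- **(E)** $\lambda_j\le Ae^{-\beta j^\gamma}$ and $\|u_j\|_\infty\le Ae^{sj^\gamma}$, where $0\le 2s<\beta$ and $0<\gamma\le1$.

He also imposes a condition **(R)** on eigengaps and on the expansion of the constant function. It holds if $u_1=1$ and the ratios of consecutive distinct eigenvalues are bounded away from 1. All kernels in our lower bounds have these two properties.

Theorem 1 of [1] asserts that under (R), w.o.p.,
$$\|R_d\|_{\max}=\begin{cases}O(n^{-(\alpha-1)/\alpha}\log n)&\text{under (P), if } d=\Omega(n^{1/\alpha}),\\ O(n^{-1})&\text{under (E), if } d^\gamma>\beta^{-1}\log n.\end{cases}\tag{1}$$
That paper asks whether these bounds are tight, and whether truncation is optimal in the max-norm. To my knowledge, (1) has not been improved.

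Other work treats related problems.

- For positive semidefinite matrices with bounded entries, random projection gives $\mathrm{opt}_d=O(\sqrt{\log n/d})$ [2, 3]. Alon and Klartag [4] improve the logarithm to $\log(2+n/d)$, and Jain [5] obtains this with a linear embedding. These bounds do not use spectral decay. The matching lower bounds [4, 6] concern Euclidean embeddings rather than arbitrary low-rank matrices.
- Ullrich [7] bounds the max-norm error of skeleton approximations by Hilbert numbers. He also gives a diagonal matrix on which they lose a factor $\sqrt d$. Gains of this size for unrestricted approximation go back to Kashin [8].
- Results on kernel PCA control the average reconstruction error [9, 10], or eigenspaces in Frobenius norm under a gap condition [11].

## 2. New results

### An entrywise bound for every kernel

Define
$$\phi(x)=(\sqrt{\lambda_j}\,u_j(x))_j\in\ell^2,\qquad N_\tau(x)=\sum_j\frac{\lambda_j}{\lambda_j+\tau}u_j(x)^2,\qquad N_\tau=\max\{1,\sup_xN_\tau(x)\}.$$
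Let $\phi_{>d}$ be $\phi$ with its first $d$ coordinates set to zero.

**Theorem 1.** Let $\tau>0$ and $0<\eta\le1/4$. With probability at least $1-16N_\tau\exp(-n\eta^2/(3N_\tau))$, the following hold for all $d$.

(a) If $\lambda_{d+1}\le\tau$, then $|R_d(i,j)|\le4\tau\sqrt{N_\tau(x_i)N_\tau(x_j)}$ for all $i,j$.

(b) If $\lambda_{d+1}\le\tau\le\lambda_d$ and $4\eta\le\varepsilon\le1$, then $R_d$ is the Gram matrix of vectors $v_i$ satisfying
$$\|v_i-\phi_{>d}(x_i)\|\le\sqrt{W(x_i)}+\frac{20\eta}{\varepsilon}\sqrt{\tau N_\tau(x_i)},\qquad W(x)=\sum_{|\lambda_j-\tau|\le\varepsilon\tau}\lambda_ju_j(x)^2 .$$

Part (a) is a short application of the relative concentration method of [9] and of ridge leverage scores [12]. Part (b) identifies the individual entries without an eigengap.

### Polynomial decay

Our upper bounds need only the following hypothesis, with $1\le a<\alpha$:

- **(H)** $\lambda_j\le Aj^{-\alpha}$, and $\sup_xN_\tau(x)\le A\tau^{-a/\alpha}$ for all $\tau>0$.

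Hypothesis (P) implies (H) with $a=2r+1$, because $\sum_j\min(1,j^{-\alpha}/\tau)j^{2r}\le C\tau^{-(2r+1)/\alpha}$.

Put $d_*=(n/\log n)^{1/a}$ and $M=\min(n,d^a)$, and define
$$\mathcal E(n,d)=\min\{\min(d,d_*)^{a-\alpha},\ nd^{-\alpha}\},\qquad \mathcal E^*(n,d)=Md^{-\alpha}\min\Big\{1,\sqrt{\frac{\log(2n/M)}{d}}\Big\}.$$
Thus $\mathcal E$ equals $d^{a-\alpha}$ up to $d_*$, stays constant up to $d_*\log^{1/\alpha}n$, and then equals $nd^{-\alpha}$.

**Theorem 2 (truncation).**

(a) Assume (H). For every $q>0$, with probability at least $1-C_qn^{-q}$, we have $\|R_d\|_{\max}\le C_q\,\mathcal E(n,d)$ for all $d$. If $d=o(d_*)$, then $\|R_d\|_{\max}\le Cd^{a-\alpha}$ w.o.p.

(b) Let $r\ge0$ and $\alpha>a=2r+1$. There is a fixed continuous kernel on a compact space, satisfying (P) and (R), such that w.o.p. $\|R_d\|_{\max}\ge c\,\mathcal E(n,d)$ for all $d\le n/40$.

**Theorem 3 (best rank-$d$ approximation).**

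(a) Assume (H). Then w.o.p. $\mathrm{opt}_d(K)\le C\mathcal E^*(n,d)$ for all $d$.

(b) Let $r\ge0$ and $\alpha>a=2r+1$. For every $n$ and every $d\le cn$, some continuous kernel satisfying (R), and (P) with $A=2^\alpha$, has $\mathrm{opt}_d(K)\ge c\,\mathcal E^*(n,d)$ w.o.p. One fixed kernel works for all $n,d$ with $d^a\le cn$.

(c) Assume (H) and $\log n\le d\le n^{(1-\delta)/a}$, with $\delta>0$ fixed. Let $m=\lfloor d/2\rfloor$, and let $\Xi$ be an $n\times m$ matrix of independent $\mathcal N(0,1/m)$ entries. The positive semidefinite matrix
$$L_d=\hat K_m+R_m^{1/2}\,\Xi\,\Xi^\top R_m^{1/2}$$
has rank at most $d$. It satisfies $\|K-L_d\|_{\max}\le C_q\,\mathcal E^*(n,d)$ with probability at least $1-C_qn^{-q}$.

At the rank $d\asymp n^{1/\alpha}$ of [1], these results compare with (1) as follows. The last two rows are sharp and do not need (R).

| | (H) with $a=1$, e.g. $r=0$ | (P) with general $r$ |
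|---|---|---|
| Claimed in [1] | $n^{-(\alpha-1)/\alpha}\log n$, if (P) holds | $n^{-(\alpha-1)/\alpha}\log n$ |
| Truncation $\hat K_d$ | $n^{-(\alpha-1)/\alpha}$ | $n^{-(\alpha-1-2r)/\alpha}$ |
| $L_d$, and best possible | $n^{-(\alpha-1/2)/\alpha}\sqrt{\log n}$ | $n^{-(\alpha-1/2-2r)/\alpha}\sqrt{\log n}$ |

In particular, **the first claim in (1) is false for every $r>0$**. For $r\le1/4$, the matrix $L_d$ beats the claimed rate. For $r>1/4$, no rank-$d$ matrix attains it in general.

The proof in [1] uses a concentration inequality for the projection of a random vector onto a fixed subspace. It is applied to a column of $K$ and a spectral subspace of the complementary minor, but both depend on $x_2,\dots,x_n$.

The best case $a=1$ does not require bounded eigenfunctions. Call $k$ *homogeneous* if $\sum_{j:\lambda_j=\lambda}u_j(x)^2$ is constant in $x$ for each eigenvalue $\lambda$. By the addition formula, dot-product kernels on a sphere with the uniform measure are homogeneous.

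**Corollary 4.**

(a) Hypothesis (H) holds with $a=1$ for every homogeneous kernel with $\lambda_j=O(j^{-\alpha})$. It also holds with $a=1$ and $\alpha=1+2\nu/p$ for the Matérn-$\nu$ kernel on a bounded Lipschitz domain in $\mathbb R^p$, if $\rho$ has a density bounded away from zero.

(b) Let $k$ be homogeneous with $\lambda_j\sim\kappa j^{-\alpha}$. If $d\to\infty$ and $d=o(n/\log n)$, then w.o.p., uniformly in $i,j$,
$$R_d(i,j)=\sum_{l>d}\lambda_lu_l(x_i)u_l(x_j)+o(d^{1-\alpha}),\qquad \|R_d\|_{\max}=(1+o(1))\frac{\kappa\,d^{1-\alpha}}{\alpha-1}.$$

### Exponential decay

Put $w_d=d$ if $s=0$, and $w_d=d^{1-\gamma}e^{2sd^\gamma}$ if $s>0$.

**Theorem 5.**

(a) Under (E), $\|R_d\|_{\max}\le Cw_de^{-\beta d^\gamma}$ with probability at least $1-Cw_de^{-cn/w_d}$. For homogeneous kernels one may take $w_d=d$.

(b) For all admissible $\beta,s,\gamma$, some fixed kernel satisfying (E) and (R) has $\|R_d\|_{\max}\ge cw_de^{-\beta d^\gamma}$. If $s>0$, this holds with probability as in (a). If $s=0$, it holds with probability $1-o(1)$ when $d\le n^{1/20}$ and $d+1$ is a power of two.

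(c) If (E) holds with $s=0$, $\lambda_j\asymp e^{-\beta j^\gamma}$ and $d\le n^{1/3}$, then $\|R_d\|_{\max}\asymp d^{1-\gamma}e^{-\beta d^\gamma}$ w.o.p.

(d) Assume only that $\lambda_j\le Ae^{-\beta j^\gamma}$, and fix $\delta>0$. If $d^\gamma\ge(2+\delta)\beta^{-1}\log n$, then $\|R_d\|_{\max}=o(1/n)$ w.o.p.

So at the threshold rank in (1), the worst-case error is not $1/n$. It has order $n^{-1}\log^{1/\gamma}n$ if $s=0$, and $n^{-1+2s/\beta}\log^{1/\gamma-1}n$ if $s>0$. For $s=0$ and for homogeneous kernels, the error is $o(1/n)$ once $d^\gamma\ge(1+\delta)\beta^{-1}\log n$.

## 3. Proofs of Theorem 1 and Corollary 4

On $\ell^2$ let $\Sigma=\operatorname{diag}(\lambda_j)$ and $\hat\Sigma=\frac1n\sum_i\phi(x_i)\otimes\phi(x_i)$. Put
$$G=\Sigma+\tau I,\qquad \hat G=\hat\Sigma+\tau I,\qquad B=G^{1/2},\qquad F=B^{-1}(\hat\Sigma-\Sigma)B^{-1}.$$
Let $z_i=B^{-1}\phi(x_i)$, so that $\|z_i\|^2=N_\tau(x_i)$.

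**Concentration.** We use the intrinsic matrix Bernstein inequality [13, Theorem 7.7.1]. It states that if $X_i$ are independent centred symmetric matrices with $\|X_i\|\le L$ and $\sum_i\mathbb EX_i^2\preceq V$, then for $t\ge\|V\|^{1/2}+L/3$,
$$\mathbb P\Big(\Big\|\sum_iX_i\Big\|>t\Big)\le8\,\frac{\operatorname{tr}V}{\|V\|}\exp\Big(-\frac{t^2/2}{\|V\|+Lt/3}\Big).$$

Take $X_i=z_i\otimes z_i-S$, where $S=\Sigma G^{-1}\preceq I$ has trace at most $N_\tau$. We may take $L=N_\tau$ and $V=nN_\tau S'$, where $S'$ is $S$ with its first diagonal entry raised to 1. Apply the inequality with $t=n\eta$ to finitely many coordinates and pass to the limit. This gives
$$\mathbb P(\|F\|>\eta)\le16N_\tau\exp(-n\eta^2/(3N_\tau)).$$
The condition on $t$ holds whenever the right side is below 1.

From now on assume $\|F\|\le\eta$, and write $\mu_j=\hat\lambda_j/n$. By the min-max principle,
$$(1-\eta)G\preceq\hat G\preceq(1+\eta)G,\qquad|\mu_j-\lambda_j|\le\eta(\lambda_j+\tau).\tag{2}$$

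**Part (a).** Let $\Phi:\ell^2\to\mathbb R^n$ have rows $\phi(x_i)$, so that $K=\Phi\Phi^*$ and $\hat\Sigma=\Phi^*\Phi/n$. Let $\hat P$ be the orthogonal projection onto the span of $\Phi^*\hat u_1,\dots,\Phi^*\hat u_d$, and let $\hat Q=I-\hat P$. Both commute with $\hat\Sigma$, and $R_d$ is the Gram matrix of the vectors $v_i=\hat Q\phi(x_i)=\hat QBz_i$. By (2),
$$\|\hat QB\|^2=\|\hat QG\hat Q\|\le\frac{\mu_{d+1}+\tau}{1-\eta}\le2\tau\,\frac{1+\eta}{1-\eta}\le4\tau .$$
Cauchy–Schwarz now gives (a).

**Part (b).** Let $P_+$ and $P_-$ be the projections onto the coordinates with $\lambda_j>(1+\varepsilon)\tau$ and $\lambda_j<(1-\varepsilon)\tau$, respectively. Let $P_0=I-P_+-P_-$, and put
$$X=\hat QBP_+,\qquad Y=\hat PBP_-.$$
From $\hat G-G=BFB$ we obtain
$$X=\hat GXG^{-1}-\hat QBFP_+,\qquad Y=\hat G^{-1}YG+\hat G^{-1}\hat PBFGP_-.$$

By (2), $\hat G$ is at most $2(1+\eta)\tau$ on the range of $\hat Q$, and at least $2(1-\eta)\tau$ on the range of $\hat P$. Also
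$$\|\hat G^{-1}\hat PB\|\le\|\hat G^{-1/2}\hat P\|\,\|\hat G^{-1/2}B\|\le\frac1{\sqrt{2\tau}\,(1-\eta)}\le\tau^{-1/2}.$$
Therefore
$$\|X\|\le\frac{2+2\eta}{2+\varepsilon}\|X\|+2\eta\sqrt\tau,\qquad\|Y\|\le\frac{2-\varepsilon}{2-2\eta}\|Y\|+2\eta\sqrt\tau .$$
Since $4\eta\le\varepsilon\le1$, this gives
$$\|X\|\le12\eta\sqrt\tau/\varepsilon,\qquad\|Y\|\le8\eta\sqrt\tau/\varepsilon.\tag{3}$$

Let $Q$ be the projection onto the coordinates $j>d$. Then $QP_+=0$ and $QP_-=P_-$, so
$$v_i-\phi_{>d}(x_i)=Xz_i-Yz_i+(\hat Q-Q)P_0\phi(x_i).$$
Now use (3), $\|\hat Q-Q\|\le1$ and $\|P_0\phi(x)\|^2=W(x)$. ∎

**Proof of Corollary 4.** (a) For a homogeneous kernel, $N_\tau(x)=\sum_j\lambda_j/(\lambda_j+\tau)\le C\tau^{-1/\alpha}$.

The reproducing kernel Hilbert space $\mathcal H$ of the Matérn kernel is the Sobolev space $H^{\nu+p/2}$. The Gagliardo–Nirenberg inequality therefore gives
$$\|f\|_\infty\le C\|f\|_{\mathcal H}^{1/\alpha}\|f\|_{L^2(\rho)}^{1-1/\alpha}.$$
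If $\langle v,Gv\rangle\le1$, then $f=\langle v,\phi(\cdot)\rangle$ has $\|f\|_{\mathcal H}\le\tau^{-1/2}$ and $\|f\|_{L^2(\rho)}\le1$. The supremum of $f(x)^2$ over such $v$ is $N_\tau(x)$, so $N_\tau(x)\le C\tau^{-1/\alpha}$. The eigenvalue bound follows from $j/2\le\int N_{\lambda_j}(x)\,d\rho(x)$.

(b) Apply Theorem 1(b) with $\tau=\lambda_{d+1}$, $\eta=(d\log n/n)^{1/4}$ and $\varepsilon=\sqrt\eta$. Since $N_\tau\le Cd$, its conclusion holds w.o.p. The sum defining $W$ has $o(d)$ terms, so $W=o(d^{1-\alpha})$ by homogeneity. Thus $\|v_i-\phi_{>d}(x_i)\|^2=o(d^{1-\alpha})$ uniformly in $i$. Homogeneity also gives $\|\phi_{>d}(x)\|^2=\sum_{j>d}\lambda_j+O(W)$. Both claims follow. ∎

## 4. Upper bounds under polynomial decay

**Lemma 6.** Let $m\ge0$ be an integer, and let $\Lambda\ge\sum_{j>m}\lambda_j$, $t>0$ and $\zeta\ge e$. With probability at least $1-(e/\zeta)^t$, we can write $K=K_1+K_2$ with $K_1,K_2\succeq0$ and
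$$\operatorname{rank}K_1\le m+t,\qquad\operatorname{tr}K_2\le\zeta n\Lambda,\qquad\|K_2\|_{\max}\le\zeta n\Lambda/t.$$
If $\sup_x\|\phi_{>m}(x)\|^2<\zeta n\Lambda/t$, the rank bound improves to $m$.

*Proof.* Let $y_i=\min\{1,t\|\phi_{>m}(x_i)\|^2/(\zeta n\Lambda)\}$. Then $\mathbb E\zeta^{y_i}\le1+\zeta\,\mathbb Ey_i\le e^{t/n}$. By Markov's inequality, $\sum_iy_i<t$ with the stated probability.

On this event, fewer than $t$ indices have $y_i=1$, and none do under the additional assumption. Consider the span of their feature vectors $\phi(x_i)$ together with the first $m$ coordinate vectors. Let $K_1$ and $K_2$ be the Gram matrices of the projections of all the $\phi(x_i)$ onto this span and onto its orthogonal complement. Then $K_2(i,i)\le y_i\,\zeta n\Lambda/t$ for every $i$. ∎

Assume (H), and take $m=\lfloor d/3\rfloor$ and $\tau=A(m+1)^{-\alpha}$. Then
$$\|\phi_{>m}(x)\|^2\le2\tau N_\tau(x)\le Cd^{a-\alpha}.$$
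Apply Lemma 6 with $\Lambda=Cd^{1-\alpha}$, $\zeta=e^2$ and $t=\max\{d/3,\,cnd^{1-a}\}$. For small $c$, the additional assumption holds whenever $t>d/3$. Also $t$ is at least a constant multiple of $n^{1/a}$. Hence w.o.p., for every $d$, there is a decomposition with
$$\operatorname{rank}K_1\le2d/3,\qquad\operatorname{tr}K_2\le Cnd^{1-\alpha},\qquad\|K_2\|_{\max}\le CMd^{-\alpha}.\tag{4}$$

**Proof of Theorem 2(a).** Apply Theorem 1(a) with $\tau=Ad^{-\alpha}$ and $\eta=1/4$. It gives $\|R_d\|_{\max}\le Cd^{a-\alpha}$, except with probability $Cd^ae^{-cn/d^a}$. This proves the claim for $d=o(d_*)$.

By a union bound, the same estimate holds for all $d\le c_qd_*$ with probability at least $1-C_qn^{-q}$. Monotonicity in $d$ then gives the bound $C_q\min(d,d_*)^{a-\alpha}$ for all $d$. Finally, Weyl's inequality and (4) give
$$\|R_d\|_{\max}\le\hat\lambda_{d+1}\le3\operatorname{tr}K_2/d\le Cnd^{-\alpha}.\qquad∎$$

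We now use Theorem 1.2 of Alon and Klartag [4]. Suppose that a matrix with at most $N$ rows and columns has entries $\langle a_i,b_j\rangle$, where $\|a_i\|,\|b_j\|\le1$. Their theorem says that for $0<\varepsilon<1$ it is within $\varepsilon$, in max-norm, of a matrix of rank at most $C\varepsilon^{-2}\log(2+\varepsilon^2N)$.

Consequently, for every real $t>0$, some matrix of rank at most $t$ achieves error
$$C'\sqrt{\log(2+N/t)/t}.\tag{5}$$
To see this, take $\varepsilon$ equal to (5) with $C'$ large, and use the zero matrix if $\varepsilon\ge1$. The next lemma replaces the size of the matrix by a ratio involving its trace.

**Lemma 7.** Let $J\succeq0$ have diagonal entries at most $H$ and trace at most $T$. For every $t>0$, some $L$ of rank at most $t$ satisfies
$$\|J-L\|_{\max}\le CH\sqrt{\log(2+T/(Ht))/t}.$$

*Proof.* For $l\ge0$ let $S_l=\{i:4^{-l-1}H<J_{ii}\le4^{-l}H\}$. The union $S_{\le l}$ of $S_0,\dots,S_l$ has at most $4^{l+1}T/H$ elements. The rectangles $S_l\times S_{\le l}$ and $S_{\le l-1}\times S_l$ are disjoint and cover all nonzero entries of $J$.

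Approximate each of the two rectangles at level $l$ using (5), with rank at most $2^{-l-2}t$. The total rank is at most $t$. The error at level $l$ is at most
$$C\,2^{-l}H\sqrt{\frac{2^{l+2}\log(2+2^{3l+4}T/(Ht))}{t}},$$
which satisfies the claimed bound uniformly in $l$. ∎

**Proof of Theorem 3(a) and (c).** For (a), use (4). Approximating $K$ by $K_1$ gives error at most $CMd^{-\alpha}$. Adding the approximation of $K_2$ from Lemma 7, with $t=d/3$, gives error at most $CMd^{-\alpha}\sqrt{\log(2n/M)/d}$.

For (c), condition on the sample. Each entry of $K-L_d$ is an average of $m$ independent centred products of two Gaussians, each of variance at most $\|R_m\|_{\max}$. By Bernstein's inequality and a union bound,
$$\|K-L_d\|_{\max}\le C_q\|R_m\|_{\max}\sqrt{\log n/d}$$
with the required probability. Now apply Theorem 2(a), and note that $M=d^a$ and $\log(2n/M)\ge\delta\log n$. ∎

## 5. The lower bound for truncation

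We will repeatedly *flatten* eigenfunctions. Suppose that $g$ orthonormal eigenfunctions share an eigenvalue, have disjoint supports, and are bounded by $L$. Rotating them by the orthogonal discrete cosine matrix gives orthonormal eigenfunctions bounded by $L\sqrt{2/g}$.

### The kernel

Take $\{0,1\}^{\mathbb N}$ with the uniform measure. A cylinder $I$ of depth $\ell\ge0$ has mass $2^{-\ell}$. Let $\psi_I$ equal $+1$ and $-1$ on the two halves of $I$, and $0$ elsewhere.

Put $g_\ell=\lceil2^{\ell/a}\rceil$. For integers $\ell\ge\ell_0$ and $\ell/a\le b\le\ell$, we choose a family $\mathcal F_{\ell,b}$ of $g_\ell$ cylinders of depth $\ell$.

- If $a=1$, take $\ell_0=1$ and let $\mathcal F_{\ell,\ell}$ consist of all cylinders of depth $\ell$.
- If $a>1$, take $\ell_0\ge1$ with $\sum_{\ell\ge\ell_0}\ell g_\ell2^{-\ell}\le1/2$. Choose all cylinders in all families to be pairwise disjoint. This can be done greedily in order of increasing depth.

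Give the cylinders in $\mathcal F_{\ell,b}$ the label $b(I)=b$, and label every other cylinder by its depth. In both cases, the proper subcylinders of a member of $\mathcal F_{\ell,b}$ are labelled by their depth.

For $I$ of depth $\ell$ put $h_I=2^{\ell-\alpha b(I)}$, and define
$$k(x,y)=2+\sum_Ih_I\psi_I(x)\psi_I(y).$$
Since $h_I\le2^{\ell(1-\alpha/a)}$, the series converges uniformly and $k$ is continuous. Its eigenfunctions are $1$, with eigenvalue $2$, and $2^{\ell/2}\psi_I$, with eigenvalue $2^{-\alpha b(I)}$.

The number of cylinders with label $b$ lies between $2^{b-1}$ and $2^b+\sum_{\ell\le ab}g_\ell\le C2^b$. So label $b$ occupies positions $j\asymp2^b$ in the spectrum.

Each nonempty class of cylinders with given depth $\ell$ and label $b$ has at least $2^{\ell/a}/2$ members, and $\ell\le ab$. Flattening each class gives
$$\|u_j\|_\infty^2\le4\cdot2^{\ell(1-1/a)}\le4\cdot2^{2rb}.$$
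Thus (P) and (R) hold.

### Proof of Theorem 2(b)

**Step 1: ranks $d\le d_*$.** Let $\ell\ge\ell_0$ be least with $2^{\ell/a}\ge4d$, and let $b=\lceil\ell/a\rceil$. Then $h:=2^{\ell-\alpha b}\asymp d^{a-\alpha}$ and $\nu:=n2^{-\ell}\ge c\log n$.

The probability that at least half of the cylinders in $\mathcal F_{\ell,b}$ contain no sample point is at most
$$2^{g_\ell}e^{-g_\ell\nu/2}\le e^{-g_\ell\nu/4}\le e^{-cn^{1/a}}.$$
Outside this event, choose a set $S$ of $2d$ sample points in distinct cylinders of this family. The principal submatrix $K_S$ satisfies $K_S\succeq hI$.

The null space of $(\hat K_d)_S$ has dimension at least $d$, and $(R_d)_S\succeq0$. Hence $\operatorname{tr}(R_d)_S\ge dh$, and so $\|R_d\|_{\max}\ge h/2$. This settles the range $d\le d_*$.

**Step 2: w.o.p., $\hat\lambda_d\ge cnd^{-\alpha}$ for all $d\le n/40$.** Choose $\ell$ with $2d\le2^\ell<4d$, and let $n_I$ be the number of sample points in $I$. Every cylinder of depth $\ell$ has $h_I\ge2^{\ell(1-\alpha)}$. So $K$ dominates a positive semidefinite matrix with eigenvalues $2^{\ell(1-\alpha)}n_I$, one for each such cylinder.

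It suffices that half of these cylinders have $n_I\ge n2^{-\ell-1}$. If this fails, some union of exactly half of them contains fewer than $n/4$ points. By Hoeffding's inequality, this has probability at most $2^{4d}e^{-n/8}\le e^{-n/20}$.

**Step 3: eigenvectors with two nonzero entries.** Consider all families $\mathcal F_{\ell,b}$ for which
$$\frac1{\log n}\le\nu=n2^{-\ell}\le\frac{\log n}{4a}.\tag{6}$$
We claim that w.o.p. each of them contains a cylinder with exactly one sample point in each half.

If the sample size is Poisson with mean $n$, the cylinders in one family have this property independently. Each has it with probability $(\nu/2)^2e^{-\nu}\ge n^{-1/(4a)}/(4\log^2n)$. Since $g_\ell\ge(n/\log n)^{1/a}$, the family fails with probability at most $\exp(-n^{1/(2a)})$. Conditioning on the sample size being $n$ costs a factor $O(\sqrt n)$, and there are $O(\log^2n)$ families. This proves the claim.

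Let $I\in\mathcal F_{\ell,b}$ be such a cylinder, containing $x_i$ and $x_j$. Only $I$ and its subcylinders contribute to $K(e_i-e_j)$, and they contain no other sample point. Therefore
$$K(e_i-e_j)=\theta_{\ell,b}(e_i-e_j),\qquad\theta_{\ell,b}=2\cdot2^{\ell-\alpha b}+\sum_{\ell'>\ell}2^{\ell'(1-\alpha)}\asymp2^{\ell-\alpha b}.$$

**Step 4: ranks $d_*<d\le n/40$.** List some of the pairs $(\ell,b)$ as follows. Start with the least $\ell$ allowed by (6) and $b=\lceil\ell/a\rceil$. Increase $b$ in unit steps until $b=\ell$. Then increase both together up to the largest $\ell$ allowed by (6).

Along this list, consecutive values of $\theta_{\ell,b}$ have bounded ratios. The first value has order $d_*^{a-\alpha}$. The last has order $(n\log n)^{1-\alpha}$, which is less than $\hat\lambda_d$ by Step 2. So the first value $\theta$ that is less than $\hat\lambda_d$ satisfies
$$\theta\ge c\min\{d_*^{a-\alpha},nd^{-\alpha}\}=c\,\mathcal E(n,d).$$
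Its eigenvector $v=e_i-e_j$ is annihilated by $\hat K_d$. Hence $2\theta=v^\top R_dv\le4\|R_d\|_{\max}$. ∎

## 6. The lower bound for arbitrary low-rank matrices

The following lemma adapts the counting idea of [4, 6]. It places no restriction on the factors of the approximating matrix, and it allows an arbitrary additive shift.

**Lemma 8.** There is an absolute constant $C_0$ with the following property. Let $d\ge1$, $D\ge C_0d$ and $N\ge C_0D$. Let $Z$ be an $N\times D$ matrix of independent uniform signs, and let $J$ be any fixed $N\times N$ matrix. Then with probability at least $1-3\exp(-N^{1/4})$,
$$\mathrm{opt}_d(J+ZZ^\top)\ge\frac1{300}\sqrt{D\min\{D,\log(N/D)\}}.$$

*Proof.* Throughout, $C_0$ is sufficiently large. Put
$$\omega=N/D,\quad \ell=\min(D,\log\omega),\quad\sigma=\sqrt{D\ell},\quad\varepsilon=\sigma/300,\quad p=\lfloor D\omega^{1/2}\rfloor,\quad m=\lceil D\omega^{1/4}\rceil .$$
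Let $U$ consist of the first $p$ rows of $Z$, and $Y$ of the last $\lceil N/2\rceil$ rows. These two matrices are independent.

For $v\in\mathbb R^p$, let $\|v\|_*$ be the root mean square of its $m$ coordinates of largest modulus. This is a norm, and
$$\|v\|_2/\sqrt p\le\|v\|_*\le\min\{\|v\|_\infty,\ \|v\|_2/\sqrt m\}.$$

**Step 1: the matrix $U$.** With probability at least $1-2e^{-m}$, every $w\in\{0,\pm1,\pm2\}^D$ satisfies:

1. $\|Uw\|_*\le6\sigma$;
2. $\|Uw\|_*\ge5\varepsilon$, if $w$ has at least $D/4$ nonzero entries.

Property 1 is trivial if $\ell=D$. Otherwise use the sub-Gaussian bound $\mathbb E\exp((Uw)_i^2/(16D))\le\sqrt2$. For a fixed $w$ and a fixed set of $m$ rows, the sum of squares exceeds $36m\sigma^2$ with probability at most $2^{m/2}\omega^{-2m}$. There are at most $5^D(e\omega^{1/4})^m$ choices of $w$ and of the rows. So property 1 fails with probability at most $e^{-m}$.

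For property 2, split the support of $w$ into $t=\lceil\ell/100\rceil$ parts, each of size at least $D/(8t)$. Fix a row $i$. By the Paley–Zygmund inequality and symmetry, each part contributes at least $\frac12\sqrt{D/(8t)}$ to $(Uw)_i$ with probability at least $3/32>e^{-3}$. Hence
$$(Uw)_i\ge\sqrt{Dt/32}\ge5\varepsilon$$
with probability at least $e^{-3t}\ge\omega^{-1/8}$.

The expected number of such rows is at least $p\,\omega^{-1/8}\ge24m$. By Chernoff's bound, there are at least $m$ of them except with probability $e^{-3m}$. Since $5^De^{-3m}\le e^{-m}$, property 2 follows.

**Step 2: removing the shift.** Fix $U$ with properties 1 and 2. Let $J'$ be the block of $J$ corresponding to the block $UY^\top$ of $ZZ^\top$. Let $P_U$ be the probability, over $Y$, that $J'+UY^\top$ is within $\varepsilon$ in max-norm of a matrix of rank at most $d$.

Take an independent copy $Y'$ of $Y$, and let $w_j\in\{0,\pm1\}^D$ be the rows of $(Y-Y')/2$. If the event occurs for both copies, subtract the two approximations. Thus, with probability at least $P_U^2$, there are a $2d$-dimensional subspace $V\subset\mathbb R^p$ and vectors $v_j\in V$ such that
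$$\|Uw_j-v_j\|_*\le\varepsilon\quad\text{for all }j.$$
By property 1, $\|v_j\|_2\le7\sigma\sqrt p$.

**Step 3: discretising $V$.** By the volume bound, the $p\times2d$ matrices with orthonormal columns have a $(3/\omega)$-net in operator norm of size at most $\omega^{2pd}$. Replace an orthonormal basis of $V$ by a nearest point of the net. This moves each $v_j$ by at most
$$(3/\omega)\cdot7\sigma\sqrt{p/m}\le\varepsilon$$
in the norm $\|\cdot\|_*$. So for one of at most $\omega^{2pd}$ fixed subspaces $V'$, all the $w_j$ belong to
$$\mathcal G(V')=\{w\in\{0,\pm1\}^D:\operatorname{dist}_*(Uw,V')\le2\varepsilon\}.$$

**Step 4: each $\mathcal G(V')$ is small.** Take a maximal subset of $\mathcal G(V')$ with pairwise Hamming distances at least $D/4$. By property 2, the corresponding approximants in $V'$ are $\varepsilon$-separated. By property 1, their norms are at most $7\sigma=2100\varepsilon$. The volume bound in $V'$ shows that there are at most $4201^{2d}\le e^{17d}$ of them.

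Each coordinate of $w_j$ differs from any prescribed value with probability at least $1/2$. By Hoeffding's inequality, $w_j$ lies in a given Hamming ball of radius $D/4$ with probability at most $e^{-D/8}$. Hence
$$\mathbb P(w_j\in\mathcal G(V'))\le e^{17d-D/8}\le e^{-D/16}.$$

The $w_j$ are independent, and $2pd\log\omega\le2ND\omega^{-1/2}\log\omega\le ND/64$. Therefore
$$P_U^2\le\omega^{2pd}e^{-ND/32}\le e^{-ND/64}.$$
The total failure probability is at most $2e^{-m}+e^{-ND/128}\le3\exp(-N^{1/4})$. ∎

**Proof of Theorem 3(b).** Fix $\theta\in[0,1]$, and put $\pi_b=\max\{2^{-2rb},\theta\}$ for $b\ge1$. A point $x$ consists of independent Bernoulli$(\pi_b)$ variables $\xi_b$ and independent uniform signs $\sigma_j$, $j\ge2$. Put $u_1=1$ and $\lambda_1=1$. For $2^b\le j<2^{b+1}$, put
$$u_j=\xi_b\sigma_j/\sqrt{\pi_b},\qquad\lambda_j=2^{-\alpha b}.$$
These functions are orthonormal, (P) holds with $A=2^\alpha$, and (R) holds. The kernel series converges uniformly on the compact product space, so the kernel is continuous.

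For $d\le n/(4C_0^2)$, take $\theta=4C_0^2d/n$. Choose $b$ such that $D=2^b\in[C_0d,2C_0d)$. Then
$$n\pi_b\ge2C_0D,\qquad\pi_b\asymp d/M,\qquad n\pi_b\ge cn^{1/a}.\tag{7}$$
If $d^a\le cn$ with $c$ small, then (7) also holds for $\theta=0$. This choice gives the fixed kernel.

Let $S=\{i:\xi_b(x_i)=1\}$ and $N=|S|$. By Chernoff's bound, $N\ge n\pi_b/2$ w.o.p. In that case $N\ge C_0D$ and $\log(N/D)\ge c\log(2n/M)$.

Condition on all variables except the signs in block $b$. Then $K_S=D^{-\alpha}\pi_b^{-1}(J+ZZ^\top)$, with $J$ fixed and $Z$ as in Lemma 8. Hence w.o.p.
$$\mathrm{opt}_d(K)\ge\mathrm{opt}_d(K_S)\ge c\,d^{-\alpha}\,\frac Md\sqrt{d\min\{d,\log(2n/M)\}}=c\,\mathcal E^*(n,d).\qquad∎$$

## 7. Proof of Theorem 5

For $b\ge1$, the block $J_b=\{j\ge1:b\le j^\gamma<b+1\}$ is nonempty and has size of order $b^{1/\gamma-1}$. Summing over blocks gives, for every fixed $\kappa>0$,
$$\sum_{j\le d}e^{2sj^\gamma}\le Cw_d,\qquad\sum_{j>d}e^{-\kappa j^\gamma}\le Cd^{1-\gamma}e^{-\kappa d^\gamma}.$$
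So under (E), if $\tau\asymp e^{-\beta d^\gamma}$, then
$$N_\tau\le\sum_{j\le d}\|u_j\|_\infty^2+\tau^{-1}\sum_{j>d}\lambda_j\|u_j\|_\infty^2\le Cw_d.\tag{8}$$
For homogeneous kernels, each $u_j^2$ in $N_\tau(x)$ may be replaced by 1, which gives $N_\tau\le Cd$.

**Part (a).** Apply Theorem 1(a) with $\tau=Ae^{-\beta d^\gamma}$ and $\eta=1/4$.

**Part (b), $s>0$.** For $j\in J_b$, take two atoms $(j,+)$ and $(j,-)$, each of mass $p_j/2$. Here $p_j=c_0e^{-2sb}/|J_b|$, and $c_0$ normalises the total mass. Let $\psi_j$ equal $\pm1$ on $(j,\pm)$ and $0$ elsewhere. Set
$$k(x,y)=1+\sum_b\sum_{j\in J_b}e^{-\beta b}p_j^{-1}\psi_j(x)\psi_j(y).$$
The coefficients tend to zero, so $k$ is continuous on the one-point compactification. Flattening each block shows that (E) and (R) hold.

Let $d\in J_b$. Apply Theorem 1(b) with $\tau=\lambda_{d+1}=e^{-\beta b}$, $\varepsilon=(1-e^{-\beta})/2$ and a small constant $\eta$. Except with probability $e^{-cn/w_d}$, some sample point $x_i$ lies in block $b+1$. For this point, $W(x_i)=0$ and $\|\phi_{>d}(x_i)\|^2\ge c\,\tau w_d$. By (8),
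$$\sqrt{R_d(i,i)}\ge(\sqrt c-C\eta)\sqrt{\tau w_d},$$
which proves the claim for small $\eta$.

**Part (b), $s=0$.** Use the functions $\psi_I$ of Section 5. Give the constant function the eigenvalue 1. For $I$ of depth $\ell$, give $2^{\ell/2}\psi_I$ the eigenvalue $\exp(-\beta2^{(\ell+1)\gamma})$. Flattening each depth shows that (E) and (R) hold. We work in the unflattened basis, which does not change $N_\tau$.

Let $d=2^{\ell+1}-1$, $\tau=\lambda_{d+1}$ and $\eta=n^{-0.4}$. By (8), $\|F\|\le\eta$ w.o.p., in the notation of Section 3. For a small constant $\varepsilon$, the projection $P_0$ selects exactly the coordinates of depth $\ell$.

Let $v$ be the unit vector in the direction of $\Phi^*\hat u_{d+1}$, and let $v'=(I-P_0)v$. Applying (3) at ranks $d$ and $d+1$ gives $\|Bv'\|\le C\eta\sqrt\tau$. Hence $\|v'\|\le C\eta$. The eigenvalue equation for $v$ gives
$$\|(P_0\hat\Sigma P_0-\mu_{d+1})P_0v\|=\|P_0BFBv'\|\le C\tau n^{-0.8}.$$

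On the range of $P_0$, the operator $P_0\hat\Sigma P_0$ is diagonal with entries $\tau2^\ell n_I/n$. Given the sum of two counts $n_I$ and $n_{I'}$, their difference is a sum of independent signs. So they differ by at most $n^{0.3}$ with probability $O(n^{0.3}\sqrt{d/n})$. Since $d\le n^{1/20}$, a union bound shows that the diagonal entries are $\tau n^{-0.7}$-separated with probability $1-o(1)$.

On this event, $v$ is within $O(n^{-0.1})$ of a signed coordinate vector belonging to one cylinder $I$. This cylinder contains a sample point $x_i$ by (2), and
$$\sqrt{R_d(i,i)}\ge|\langle v,\phi(x_i)\rangle|\ge(1-o(1))\sqrt{\tau2^\ell}-\|Bv'\|\sqrt{N_\tau}\ge c\sqrt{\tau d}.$$

**Part (c).** Apply Theorem 1(b) with $\tau=\lambda_{d+1}$, $\varepsilon=1$ and $\eta=c_1/\sqrt d$, where $c_1$ is small. By (8), its conclusion holds w.o.p. Both $\|\phi_{>d}(x)\|^2$ and $W(x)$ are at most
$$C\sum_{\lambda_j\le2\tau}\lambda_j\le Cd^{1-\gamma}\tau.$$
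Also $\eta^2\tau N_\tau\le C\tau$. This proves the upper bound.

By (2), $\mu_j\ge c\tau$ for $d<j\le d+\lceil d^{1-\gamma}\rceil$. Hence $\|R_d\|_{\max}\ge\operatorname{tr}R_d/n\ge cd^{1-\gamma}\tau$.

**Part (d).** Apply Lemma 6 with $m=\lfloor(1-\delta')d\rfloor$, $t=\delta'd$ and $\zeta=n^{\delta'}$. Since $d\to\infty$, its conclusion holds w.o.p. Then
$$\|R_d\|_{\max}\le\hat\lambda_{d+1}\le\operatorname{tr}K_2\le Cn^{1+\delta'}m^{1-\gamma}e^{-\beta m^\gamma}.$$
This is $o(1/n)$ when $\delta'>0$ is small enough. ∎
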